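\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\conv}{conv}
\newcommand\A{\mathcal{A}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Short proofs for anti-chains of linearly separable sets\\
and convex pseudo-discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct and self-contained proof of the theorem of Pinchasi and Rote
that half-planes can cut an anti-chain of size $n^{2-O(1/\sqrt{\log n})}$ out of
a set of $n$ points in the plane. The lines and the points are given by explicit
formulas over $\mathbb Z[\sqrt2]$, and no result on monotone paths in line
arrangements is needed. We also give a short proof of their upper bound for
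convex pseudo-discs, with the leading constant halved.
\end{abstract}

\section{Introduction}

Throughout, $P$ is a set of $n$ points in general position in the plane, meaning
that no line contains three of them. The subsets that closed half-planes cut out
of $P$ are its \emph{linearly separable} sets. They form a poset $\A(P)$ under
inclusion. The most familiar anti-chains in this poset consist of the
\emph{$k$-sets}, the members with exactly $k\ge1$ elements. Dey \cite{D98} showed
that there are $O(nk^{1/3})$ of these, and T\'oth \cite{T01} found point sets
with $ne^{\Omega(\sqrt{\log n})}$ of them for $k=\lfloor n/2\rfloor$. A recent
preprint \cite{O26} announces the bound $O(n^{4/3-\eps})$ for $k=n/2$.
Efrat and Morris independently asked about arbitrary anti-chains (see
\cite{PR07}).

\begin{problem}
Estimate $g(n)$, the size of the largest anti-chain that occurs in $\A(P)$ for
some $n$-point set $P$.
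\end{problem}

Pinchasi and Rote \cite{PR07} proved that $g(n)=\Omega(n^{2-d/\sqrt{\log n}})$
for an absolute constant $d$. In Section~\ref{section:antichain} we prove their
theorem in the following explicit form.

\begin{theorem}\label{theorem:antichain}
For every $n\ge2$ we have $g(n)\ge n^{2-10/\sqrt{\log_2 n}}$.
\end{theorem}

The original proof, which is the only earlier one we know, has two parts. A chain
of reductions first leads to the problem of finding a long $x$-monotone path in an
arrangement of $n$ lines. The path is then supplied by the recursive construction
of Balogh, Regev, Smyth, Steiger, and Szegedy \cite{BRSSS04}, which improved on
the bounds $\Omega(n^{5/3})$ of Matou\v sek \cite{M91} and $\Omega(n^{7/4})$ of
Radoi\v ci\'c and T\'oth \cite{RT03}. The proof below replaces both parts. It uses
no paths, no duality, and no recursion. We take a few grids of linear functions and
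add them up with rapidly decreasing weights.

The closest earlier construction is that of \cite{BRSSS04}. From it comes the plan
of working on about $\sqrt{\log n}$ scales and losing a constant factor on each. As
we recall it, exponents of the form $1/(j(j+1))$ also appear there, and we claim no
novelty for them. The simplification comes from Lemma~\ref{lemma:grid}, which makes
the grids on all scales compatible with each other. It rests on two classical facts:
$\sqrt2$ is badly approximable by rationals, and Pell's equation has a geometric
progression of solutions.

Pinchasi and Rote also proved an upper bound, for a wider class of families that
includes $\A(P)$.

\begin{definition}[\cite{PR07}]
A family $F$ of subsets of $P$ is a family of \emph{convex pseudo-discs} if each
member has the form $P\cap C$ with $C$ convex, and $\conv B\setminus\conv A$ is
connected or empty for all $A,B\in F$.
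\end{definition}

They showed that an anti-chain of convex pseudo-discs has at most $4\binom n2+1$
members, and that the quadratic order is attained. In Section~\ref{section:n2} we
obtain a slightly better bound with less work.

\begin{theorem}\label{theorem:n2}
An anti-chain $F$ of convex pseudo-discs of $P$ has at most $2\binom n2+1$ members.
\end{theorem}

\section{A direct construction of large anti-chains}\label{section:antichain}

We identify a non-vertical line with the linear function $\ell(x)=ax+b$ whose graph
it is. The following notion is taken from \cite{PR07}.

\begin{definition}
A point set $Q$ \emph{strongly separates} a set $L$ of lines if for every ordered
pair of distinct lines $\ell,\ell'\in L$ there is a point $(x,y)\in Q$ with
$\ell'(x)<y<\ell(x)$.
\end{definition}

If $L$ is finite and is strongly separated by at most $n$ points, then
$g(n)\ge|L|$. Indeed, add points until there are $n$, and perturb them into a set
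$P$ in general position. The strict inequalities survive a small perturbation, so
the sets $\{(x,y)\in P: y\le\ell(x)\}$, for $\ell\in L$, are pairwise incomparable.

Our building blocks are sets of lines that cross pairwise inside a vertical strip,
and that meet the boundary of every one of these strips in few points.

\begin{lemma}\label{lemma:grid}
To every real $r\ge1$ one can assign a number $x_r>0$ and a finite set $G_r$ of at
least $r^2$ linear functions, so that the following hold.
\begin{enumerate}
\item[(a)] For distinct $f,f'\in G_r$, the difference $f-f'$ is positive at one of
the points $\pm x_r$ and negative at the other.
\item[(b)] For all $r,s\ge1$, the functions in $G_r$ take at most $55rs$ different
values at $x_s$, and at most $55rs$ different values at $-x_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha=a+b\sqrt2$ with $a,b\in\mathbb Z$, write $\bar\alpha=a-b\sqrt2$. This
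conjugation respects sums and products. Let $u_r$ be the smallest power of
$3+2\sqrt2$ that is at least $3r$. Then $3r\le u_r<18r$ and $u_r\bar u_r=1$. Put
\[
x_r=u_r^2,\qquad
G_r=\{\,x\mapsto \alpha x+\bar\alpha \;:\;
\alpha=a+b\sqrt2,\ \ a,b\in\mathbb Z,\ \ 0\le a,b<r\,\}.
\]
Clearly $|G_r|=\lceil r\rceil^2\ge r^2$.

(a) We have $f(x)-f'(x)=\gamma x+\bar\gamma$, where $\gamma=a+b\sqrt2\ne0$ and
$|a|,|b|<r$. Hence $|\bar\gamma|<3r\le u_r$. Since $\gamma\bar\gamma=a^2-2b^2$ is a
nonzero integer, $|\gamma|>1/u_r$. Thus $|\gamma|x_r>u_r>|\bar\gamma|$, and at
$\pm x_r$ the difference has the sign of $\pm\gamma$.

(b) Let $f(x)=\alpha x+\bar\alpha$ belong to $G_r$, let $u=u_s$, and write
$u\alpha=p+q\sqrt2$. The integers $p$ and $q$ are nonnegative, and they are at most
$u\alpha<18s\cdot3r$. So each has at most $54rs+1\le55rs$ possible values. From
$u\bar u=1$ we get $f(\pm u^2)=u\,(\overline{u\alpha}\pm u\alpha)$, that is,
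\[
f(x_s)=2u\,p,\qquad f(-x_s)=-2\sqrt2\,u\,q.\qedhere
\]
\end{proof}

We now add up $m$ of these blocks, each on a much smaller scale than the one before.

\begin{proposition}\label{prop:sum}
For every integer $m\ge1$ and every real $N\ge1$, there is a finite set of at least
$N^{2m/(m+1)}$ lines that is strongly separated by at most $55^{m+1}N$ points.
\end{proposition}

\begin{proof}
Let $r_j=N^{1/(j(j+1))}$ for $1\le j\le m$. The exponents telescope, so for every
$i\le m$,
\begin{equation}\label{eq:telescope}
r_1r_2\cdots r_i=N^{i/(i+1)}\qquad\text{and}\qquad r_i^{\,i}=N^{1/(i+1)}.
\end{equation}
Let $\eps>0$ be small. With each tuple
$\mathbf f=(f_1,\dots,f_m)\in G_{r_1}\times\dots\times G_{r_m}$ we associate the line
\[
\ell_{\mathbf f}=\sum_{j=1}^m\eps^{2j}f_j
\]
and the $2m$ points
\begin{equation}\label{eq:points}
\Bigl(x,\ \sum_{j=1}^{i}\eps^{2j}f_j(x)-\eps^{2i+1}\Bigr),
\qquad 1\le i\le m,\quad x=\pm x_{r_i}.
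\end{equation}
Let $Q$ be the set of all these points, over all tuples $\mathbf f$.

\smallskip
\noindent{\bf Separation.}
Let $\mathbf f\ne\mathbf f'$, and let $i$ be the first index with $f_i\ne f_i'$. By
Lemma~\ref{lemma:grid}(a) we can choose $x=\pm x_{r_i}$ with $f_i(x)>f'_i(x)$. The
point $(x,y)$ given by \eqref{eq:points} for $\mathbf f$, $i$, and $x$ satisfies
\begin{align*}
\ell_{\mathbf f}(x)-y&=\eps^{2i+1}+O(\eps^{2i+2}),\\
y-\ell_{\mathbf f'}(x)&=\eps^{2i}\bigl(f_i(x)-f_i'(x)\bigr)+O(\eps^{2i+1})
\end{align*}
as $\eps\to0$. There are only finitely many pairs $\mathbf f,\mathbf f'$, so we can
fix $\eps$ that makes all of these differences positive. Then the lines
$\ell_{\mathbf f}$ are distinct, and $Q$ strongly separates them.

\smallskip
\noindent{\bf Counting.}
By \eqref{eq:telescope} there are at least $(r_1\cdots r_m)^2=N^{2m/(m+1)}$ lines.
For fixed $i$ and $x=\pm x_{r_i}$, the point \eqref{eq:points} depends only on the
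values $f_1(x),\dots,f_i(x)$. By Lemma~\ref{lemma:grid}(b) and \eqref{eq:telescope},
the number of such points is at most
\[
\prod_{j=1}^{i}55\,r_jr_i=55^i\,(r_1\cdots r_i)\,r_i^{\,i}=55^iN.
\]
Hence $|Q|\le2(55+55^2+\dots+55^m)N\le55^{m+1}N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:antichain}]
Let $t=\sqrt{\log_{55}n}$, so that $55^t=n^{1/t}$. Since $4\sqrt{\log_255}<10$, it
suffices to show that $g(n)\ge n^{2-4/t}$. This is trivial for $t<2$. For $t\ge2$,
take $m=\lfloor t\rfloor$ and $N=n/55^{m+1}$. We have $N\ge1$ because $m+1\le t^2$.
Proposition~\ref{prop:sum} uses at most $n$ points, and therefore
\[
g(n)\ge N^{2m/(m+1)}=n^{2-2/(m+1)}\,55^{-2m}\ge n^{2-2/t}\,55^{-2t}=n^{2-4/t}.
\qedhere
\]
\end{proof}

The connection with monotone paths can now be used in the other direction. It is
shown in \cite[Section~2]{PR07} that if $n$ points strongly separate $M$ lines, then
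some arrangement of $n$ lines has an $x$-monotone path of length at least $M-2$.
Together with this reduction, Proposition~\ref{prop:sum} gives a new proof of the
bound $\Omega(n^{2-d/\sqrt{\log n}})$ of \cite{BRSSS04}.

\section{Proof of Theorem \ref{theorem:n2}}\label{section:n2}

Like Pinchasi and Rote, we roll a supporting line around a convex hull and finish
with linear algebra. They took the latter idea from Tverberg's proof \cite{T82} of
the Graham--Pollak theorem. Here a count of the linearly separable sets takes the
place of their classification of common tangents and their quadratic identity. We
use the standard fact that $|\A(P)|=2\binom n2+2$, where $\emptyset$ and $P$ are
included \cite{C65}.

We may assume that $|F|\ge2$, so that no member of $F$ is empty. For $A\in F$ and a
unit vector $\theta$, let
\[
H_A(\theta)=\{z:\langle z,\theta\rangle\le\max_{a\in A}\langle a,\theta\rangle\}
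\]
be the supporting half-plane of $A$ with outer normal $\theta$.

\begin{lemma}\label{lemma:arc}
For distinct $A,B\in F$, the set $I_{AB}=\{\theta: B\not\subseteq H_A(\theta)\}$ is
an open arc of the unit circle with two distinct endpoints.
\end{lemma}

\begin{proof}
The set $D=\conv B\setminus\conv A$ is connected by assumption. It is nonempty
because $B\not\subseteq A=P\cap\conv A$. For $z\in D$, the set
$I(z)=\{\theta:z\notin H_A(\theta)\}$ is a nonempty intersection of finitely many
open half-circles, hence an open arc. Moreover, $I_{AB}=\bigcup_{z\in D}I(z)$.

Suppose that $I_{AB}$ splits into two disjoint nonempty open sets $U_1$ and $U_2$.
Each $I(z)$ meets exactly one of them. So the sets
$D\setminus\bigcap_{\theta\in U_i}H_A(\theta)$, for $i=1,2$, partition $D$ into two
nonempty relatively open parts, which is impossible. Thus $I_{AB}$ is nonempty,
open, and connected. It is also disjoint from the nonempty open set $I_{BA}$, and
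the lemma follows.
\end{proof}

For a closed half-plane $H$, define $v(H)\in\mathbb R^F$ to have $B$-coordinate $1$
if $B\not\subseteq H$, and $0$ otherwise. This vector depends only on $P\cap H$, and
it vanishes when $P\subseteq H$. So the vectors $v(H)$ span a space $V$ of dimension
at most $2\binom n2+1$. A half-plane disjoint from $P$ shows that $V$ contains the
all-ones vector.

Fix $A\in F$. Let $\theta_1,\dots,\theta_s$ be the distinct endpoints of the arcs
$I_{AB}$ with $B\ne A$. They cut the circle into $s$ open arcs, and we choose points
$\eta_1,\dots,\eta_s$, one in each. Every $I_{AB}$ contains exactly one more of the
points $\eta_i$ than of the points $\theta_i$. Therefore the vector
\[
\sum_{i=1}^s\bigl(v(H_A(\eta_i))-v(H_A(\theta_i))\bigr)\in V
\]
has $B$-coordinate $1$ for every $B\ne A$. Its $A$-coordinate is $0$, since $A$ lies
in all of these half-planes. Subtracting it from the all-ones vector, we see that
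$V$ contains the unit vector indexed by $A$. As $A$ was arbitrary, $V=\mathbb R^F$,
and $|F|=\dim V\le2\binom n2+1$.\qed

\end{document}
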